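\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Synchronization for the 3D Ladyzhenskaya model]{Synchronization for the 3D Ladyzhenskaya model: a short proof by velocity increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

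\begin{abstract}
We give a short proof of the theorem of Cao, Giorgini, Jolly and Pakzad that nudging recovers weak solutions of the 3D Ladyzhenskaya equations at an exponential rate, for $p\ge 5/2$ with no-slip boundary conditions and for $p=11/5$ with periodic ones. We obtain their thresholds for the nudging parameter, and the periodic argument covers all $p\geq 11/5$. The identity that governs the assimilation error is applied a second time, to the reference solution and its own translates, and this yields the regularity that is needed. Strong solutions, weak-strong uniqueness, Galerkin approximations and derivatives of the stress are not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Data assimilation}
Suppose that a flow $\bfu$ is known only through observations $I_h\bfu(t)$ at a spatial resolution $h$. Nudging runs a second copy $\bfv$ of the model from an arbitrary initial state, with the feedback $-\mu I_h(\bfv-\bfu)$ added to the force. Azouani, Olson and Titi \cite{AOT} proved for the 2D Navier--Stokes equations that $\bfv-\bfu$ decays exponentially if $\mu$ is large and $\mu h^2$ is small. For the 3D Navier--Stokes equations, Biswas and Price \cite{BP} obtained synchronization under a condition on the observed data.

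\subsection{The Ladyzhenskaya model}
Ladyzhenskaya \cite{L67} considered fluids whose viscosity grows with the shear rate:
\begin{equation}\label{Lady}
\partial_t\bfu+(\bfu\cdot\nabla)\bfu-\nabla\cdot\T(\D\bfu)+\nabla P=\bff,\qquad \nabla\cdot\bfu=0,
\end{equation}
where
\[
\T(A)=2\left(\nu_0+\nu_1|A|^{p-2}\right)A,\qquad \D\bfu=\tfrac12\left(\nabla\bfu+\nabla\bfu^T\right),\qquad \nu_0,\nu_1>0.
\]
In three dimensions, weak solutions that satisfy the energy equality exist for $p\ge 11/5$, and the classical theory gives their uniqueness for $L^2$ data when $p\ge5/2$ (see \cite{L67,Lions,MNRR}). The nudged system is
\begin{equation}\label{Lady-DA}
\partial_t\bfv+(\bfv\cdot\nabla)\bfv-\nabla\cdot\T(\D\bfv)+\nabla Q=\bff-\mu I_h(\bfv-\bfu),\qquad\nabla\cdot\bfv=0 .
\end{equation}
Cao, Giorgini, Jolly and Pakzad \cite[Theorems 4.2 and 5.3]{CGJP} proved that $\bfv$ synchronizes with $\bfu$ for $p\ge5/2$ with no-slip boundary conditions, and for $p=11/5$ with periodic boundary conditions. The second result applies to any weak solution, whether or not it is determined by its initial value. Larios, Pakzad and White \cite{LPW} have since studied the same model with observations taken from a Navier--Stokes flow.

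\subsection{Results in this paper}
We reprove both results, as Theorems \ref{thm:noslip} and \ref{thm:periodic}. Synchronization follows from a bound on the time average of $\|\D\bfu\|_{L^q}^{2q/(2q-3)}$ for one exponent $q$. When $p\ge5/2$ the energy equality gives such a bound, and there our argument is essentially that of \cite{CGJP}. The difficulty lies at $p=11/5$, where the energy equality is not enough.

We know of two ways past this difficulty. The proof in \cite{CGJP} restarts the flow from $H^1$ data, quotes the global existence of strong solutions \cite{MNRR}, and identifies the strong solution with $\bfu$ by a weak-strong uniqueness theorem \cite{MR}. It then differentiates the stress to derive an $H^1$ estimate, which is to be justified by Galerkin approximation. Alternatively, one can compare $\bfu$ with its translates in time, as in Bul\'i\v{c}ek, Ettwein, Kaplick\'y and Pra\v{z}\'ak \cite{BEKP} and Bul\'i\v{c}ek, Kaplick\'y and Pra\v{z}\'ak \cite{BKP}. That method works with no-slip conditions, but it needs an iteration in Nikolskii spaces and, at $p=11/5$, Gehring's lemma.

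We estimate half a derivative in place of a whole one, and we do so on the weak solution itself. Let $\bfw=\bfu(\cdot+y)-\bfu$, and integrate the energy identity for $\bfw$ against a regularization of $|y|^{-4}\,dy$. The convective term becomes an integral of $\|\bfw\|_{L^3}^3$. With this weight, first differences of $\bfu$ can be traded for second differences. A second difference of $\bfu$ is a first difference of $\bfw$, so it is controlled by the dissipation of $\bfw$. The estimate then closes in one step, by the ordinary Gronwall lemma. The trade is possible only below one full derivative, which is why we stop short of $H^1$.

The separate ingredients are classical. Writing the convective term through third powers of increments is the K\'arm\'an--Howarth--Monin identity, in the form used by Duchon and Robert \cite{DR}; see also \cite{CET}. Goldman, Josien and Otto \cite{GJO} used a variant of it to prove Besov estimates for the Burgers equation. The passage to second differences is Marchaud's \cite{M}, and the treatment of the feedback term comes from \cite{AOT}. What we add is their combination in Lemma \ref{lem:flux} and Theorem \ref{thm:reg}. The $H^1$ theory of \cite[Theorems 5.1 and 5.2]{CGJP} is bypassed, not reproved.

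\subsection*{Organization of this paper}
Section 2 fixes the notation, and Section 3 derives the identity for the difference of two solutions. The no-slip case is treated in Section 4 and the periodic case in Section 5.

\section{Notation and Preliminaries}

In the no-slip case $\Omega\subset\R^3$ is a bounded Lipschitz domain, and in the periodic case $\Omega=[0,2\pi]^3$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $|A|$ for the Frobenius norm. The space $W^{1,p}_\sigma$ consists of the divergence-free fields in $W^{1,p}(\Omega)$ that vanish on $\partial\Omega$ or, respectively, are periodic with zero mean. Its closure in $L^2$ is $L^2_\sigma$. Let $\lambda_1$ be the first eigenvalue of the Stokes operator, so that $\lambda_1=1$ in the periodic case. Then
\begin{equation}\label{Poincare}
\lambda_1\|\bfw\|^2\le\|\nabla\bfw\|^2=2\|\D\bfw\|^2,\qquad \bfw\in W^{1,2}_\sigma .
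\end{equation}
The interpolant $I_h$ is a linear operator on $L^2(\Omega)$ with
\begin{equation}\label{Ih}
\|I_h\varphi\|\le c_I\|\varphi\|\quad(\varphi\in L^2),\qquad
\|\varphi-I_h\varphi\|\le c_0h\|\nabla\varphi\|\quad(\varphi\in W^{1,2}_\sigma).
\end{equation}
For a function $g\ge0$ of time we set
\[
\av{g}=\limsup_{t\to\infty}\frac1t\int_1^t g(s)\,ds .
\]
This mean is subadditive, and Jensen's inequality gives $\av{g^\theta}\le\av{g}^\theta$ for $0<\theta\le1$.

\subsection*{Inequalities}
We use the Sobolev inequality $\|\bfw\|_{L^6}\le C\|\nabla\bfw\|$ on $W^{1,2}_\sigma$. Throughout the paper,
\[
r=\tfrac{11}{5},\qquad \delta_y\varphi=\varphi(\cdot+y)-\varphi\quad (y\in\R^3).
\]
For periodic $\varphi$ with zero mean, the Sobolev and Korn inequalities give
\begin{equation}\label{SobKorn}
\|\varphi\|_{L^{33/4}}\le C\|\nabla\varphi\|_{L^r},\qquad \|\nabla\varphi\|_{L^r}\le C\|\D\varphi\|_{L^r},
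\end{equation}
and the fractional Sobolev inequality gives
\begin{equation}\label{FracSob}
\|\varphi\|_{L^{33/10}}^r\le C\int_{\R^3}\|\delta_y\varphi\|_{L^r}^r\,\frac{dy}{|y|^4}.
\end{equation}
The latter is the embedding $W^{5/11,\,r}(\Omega)\hookrightarrow L^{33/10}(\Omega)$ on the cube \cite[Theorems 5.4 and 6.7]{DPV}. Indeed, the integral dominates the $r$-th power of the Gagliardo seminorm, and that seminorm controls $\|\varphi\|_{L^r}$ because $\varphi$ has zero mean.

\section{The Ladyzhenskaya Model}

Let $p\ge11/5$ and $\bff\in L^2_{\rm loc}([0,\infty);L^2)$. As in \cite{CGJP}, a \emph{weak solution} of \eqref{Lady} is a field such that, for every $T>0$,
\[
\bfu\in \mathcal C([0,T];L^2_\sigma)\cap L^p(0,T;W^{1,p}_\sigma),\qquad \partial_t\bfu\in L^{p'}(0,T;(W^{1,p}_\sigma)'),
\]
and, for almost every $t$,
\[
(\partial_t\bfu,\varphi)+((\bfu\cdot\nabla)\bfu,\varphi)+(\T(\D\bfu),\D\varphi)=(\bff,\varphi),\qquad\forall\,\varphi\in W^{1,p}_\sigma .
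\]
The first bracket is the duality pairing. In this class $\|\bfu\|^2$ is locally absolutely continuous, with derivative $2(\partial_t\bfu,\bfu)$ \cite[Lemma 2.45]{MNRR}. A weak solution of \eqref{Lady-DA} is a weak solution $\bfv$ of \eqref{Lady} with force $\bff-\mu I_h(\bfv-\bfu)$. When $\bff$ does not depend on time, the Grashof number is
\[
G=\frac{\|\bff\|}{\nu_0^2\lambda_1^{3/4}} .
\]

The following two statements are standard.

\begin{prop}\label{prop:mon}
For symmetric matrices $A,B$ and $Z=A-B$,
\begin{equation}\label{mon}
(\T(A)-\T(B)):Z\ge\left(2\nu_0+\nu_1(|Z|/2)^{p-2}\right)|Z|^2 .
\end{equation}
\end{prop}

\begin{proof}
We have
\[
2\left(|A|^{p-2}A-|B|^{p-2}B\right):Z=\left(|A|^{p-2}+|B|^{p-2}\right)|Z|^2+\left(|A|^{p-2}-|B|^{p-2}\right)\left(|A|^2-|B|^2\right).
\]
The last product is nonnegative, and $\max\{|A|,|B|\}\ge|Z|/2$.
\end{proof}

\begin{lem}[\textbf{Difference of two solutions}]\label{lem:diff}
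Let $\bfu_1,\bfu_2$ be weak solutions with forces $\bff_1,\bff_2$, and let $\bfw=\bfu_1-\bfu_2$. For almost every $t$,
\begin{equation}\label{diff}
\ddt\|\bfw\|^2+2\left(\T(\D\bfu_1)-\T(\D\bfu_2),\D\bfw\right)=2(\bff_1-\bff_2,\bfw)-2((\bfw\cdot\nabla)\bfu_1,\bfw).
\end{equation}
Moreover, for each $q\geq2$ there is a constant $c_q=c_q(\Omega)$ such that
\begin{equation}\label{stab}
\ddt\|\bfw\|^2+\nu_0\|\nabla\bfw\|^2\le\Lambda_q(\bfu_1)\|\bfw\|^2+2(\bff_1-\bff_2,\bfw),\qquad
\Lambda_q(\bfu):=c_q\,\nu_0^{-\frac3{2q-3}}\|\D\bfu\|_{L^q}^{\frac{2q}{2q-3}} .
\end{equation}
\end{lem}

\begin{proof}
Test the difference of the equations with $\bfw$. The convective terms differ by $(\bfw\cdot\nabla)\bfu_1+(\bfu_2\cdot\nabla)\bfw$, and $((\bfu_2\cdot\nabla)\bfw,\bfw)=0$. This gives \eqref{diff}. By \eqref{mon} and \eqref{Poincare}, the stress term in \eqref{diff} is at least $2\nu_0\|\nabla\bfw\|^2$. The H\"older, Sobolev and Young inequalities give
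\begin{align*}
2|((\bfw\cdot\nabla)\bfu_1,\bfw)|&=2|(\D\bfu_1,\bfw\otimes\bfw)|\le2\|\D\bfu_1\|_{L^q}\|\bfw\|^{2-\frac3q}\|\bfw\|_{L^6}^{\frac3q}\\
&\le\nu_0\|\nabla\bfw\|^2+\Lambda_q(\bfu_1)\|\bfw\|^2. \qedhere
\end{align*}
\end{proof}

The choice $\bfu_2=0$, $\bff_2=0$ in \eqref{diff} is the energy equality
\begin{equation}\label{energy}
\ddt\|\bfu\|^2+2\nu_0\|\nabla\bfu\|^2+4\nu_1\|\D\bfu\|_{L^p}^p=2(\bff,\bfu).
\end{equation}
Choosing for $\bfu_2$ the nudged solution gives the next statement, which holds for both boundary conditions.

\begin{prop}[\textbf{Synchronization criterion}]\label{prop:crit}
Let $\bfu$ and $\bfv$ be weak solutions of \eqref{Lady} and \eqref{Lady-DA}, with $\mu>0$ and $\mu c_0^2h^2\le\nu_0$. If $\av{\Lambda_q(\bfu)}\le\mu/2$ for some $q\geq2$, then
\begin{equation}\label{sync}
\limsup_{t\to\infty}\frac1t\log\|\bfu(t)-\bfv(t)\|^2\le-\frac\mu2 .
\end{equation}
\end{prop}

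\begin{proof}
Let $\bfe=\bfu-\bfv$. The two forces differ by $-\mu I_h\bfe$, and by \eqref{Ih}
\[
-2\mu(I_h\bfe,\bfe)\le-\mu\|\bfe\|^2+\mu\|\bfe-I_h\bfe\|^2\le-\mu\|\bfe\|^2+\nu_0\|\nabla\bfe\|^2 .
\]
Hence \eqref{stab} gives $\ddt\|\bfe\|^2\le(\Lambda_q(\bfu)-\mu)\|\bfe\|^2$. Apply Gronwall's lemma on $[1,t]$.
\end{proof}

\section{The case \texorpdfstring{$p\ge\frac52$}{p>=5/2} with no-slip boundary conditions}

In this range $\frac{2p}{2p-3}\le p$, so the energy controls $\Lambda_p$. For completeness we first recover the well-posedness result \cite[Theorem 4.1]{CGJP}, by contraction in place of compactness. Like that paper, we start from Ladyzhenskaya's theorem \cite{L67} (see also \cite[Chapter 2]{Lions}): if $p\ge5/2$, then \eqref{Lady} has exactly one weak solution for each datum in $L^2_\sigma$ and each force in $L^2(0,T;L^2)$. It is not used elsewhere.

\begin{thm}\label{thm:exist}
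Let $p\ge\frac52$ and let $\bfu$ be a weak solution of \eqref{Lady}. For all $\mu,h>0$ and $\bfv_0\in L^2_\sigma$, system \eqref{Lady-DA} has a unique weak solution with $\bfv(0)=\bfv_0$.
\end{thm}

\begin{proof}
Fix $T>0$ and set $\bfg=\bff+\mu I_h\bfu$, $L=\mu c_I$ and $b=\|\bfv_0\|+\int_0^T\|\bfg\|\,dt$. For $\bfz\in\mathcal C([0,T];L^2_\sigma)$, let $\mathcal F\bfz$ be the weak solution with datum $\bfv_0$ and force $\bfg-\mu I_h\bfz$. By \eqref{energy},
\[
\|\mathcal F\bfz(t)\|\le b+L\int_0^t\|\bfz\|\,ds .
\]
So the closed set $\mathcal A=\{\bfz:\|\bfz(t)\|\le be^{Lt}\text{ on }[0,T]\}$ is invariant, and it contains every fixed point. By \eqref{energy} again, $\int_0^T\Lambda_p(\mathcal F\bfz)\,dt$ is bounded on $\mathcal A$. Then \eqref{stab} and Gronwall's lemma give a constant $K$ such that
\[
\|\mathcal F\bfz_1(t)-\mathcal F\bfz_2(t)\|^2\le K\int_0^t\|\bfz_1-\bfz_2\|^2\,ds,\qquad \bfz_1,\bfz_2\in\mathcal A .
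\]
Thus $\mathcal F^n$ is a contraction of $\mathcal A$ once $(KT)^n<n!$, and $\mathcal F$ has a unique fixed point.
\end{proof}

\begin{thm}\label{thm:noslip}
Let $p\ge\frac52$ and $\bff\in L^2(\Omega)$, and let $\bfu,\bfv$ be weak solutions of \eqref{Lady} and \eqref{Lady-DA} with no-slip boundary conditions. There is a constant $\tilde c=\tilde c(p,\Omega)$ such that, if $\mu>0$,
\[
\mu\ge\tilde c\,\nu_0^{\frac3{2p-3}}\nu_1^{-\frac2{2p-3}}\lambda_1^{\frac1{2p-3}}G^{\frac4{2p-3}}
\qquad\text{and}\qquad \mu c_0^2h^2\le\nu_0,
\]
then $\|\bfu(t)-\bfv(t)\|\to0$ at the exponential rate \eqref{sync}.
\end{thm}

\begin{proof}
Since $2(\bff,\bfu)\le2\nu_0\|\nabla\bfu\|^2+\|\bff\|^2/(2\nu_0\lambda_1)$, averaging \eqref{energy} gives $\av{\|\D\bfu\|_{L^p}^p}\le\nu_0^3\nu_1^{-1}\lambda_1^{1/2}G^2$. By Jensen's inequality with $\theta=\frac2{2p-3}$,
\[
\av{\Lambda_p(\bfu)}\le c_p\,\nu_0^{-\frac3{2p-3}}\left(\nu_0^3\nu_1^{-1}\lambda_1^{1/2}G^2\right)^{\frac2{2p-3}} .
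\]
Take $\tilde c=2c_p$ and apply Proposition \ref{prop:crit}.
\end{proof}

\section{The case \texorpdfstring{$p\ge\frac{11}5$}{p>=11/5} with periodic boundary conditions}

In this section $\bff\in L^2(\Omega)$ does not depend on time, and $C$ denotes absolute constants. Integrals in $y$ are taken over $\R^3$. We set
\[
\kappa=\left(\nu_1\nu_0^{p-3}\right)^{\frac1{5p-10}},\qquad X=G^2\kappa^{-5/2},\qquad k(y)=\left(\varepsilon^2+|y|^2\right)^{-2}\quad(\varepsilon>0).
\]
The weight $k$ is integrable, and it increases to $|y|^{-4}$ as $\varepsilon\downarrow0$. The key step is the following bound for the convective term, which is uniform in $\varepsilon$.

\begin{lem}\label{lem:flux}
Let $\bfu\in W^{1,r}_\sigma$ and $\bfw=\delta_y\bfu$. Then
\[
\left|\int k\,\big((\bfw\cdot\nabla)\bfu(\cdot+y),\bfw\big)\,dy\right|\le C\int k\,\|\bfw\|^{4/5}\,\|\D\bfw\|_{L^r}^r\,dy .
\]
\end{lem}

\begin{proof}
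Fix $x$. As a function of $y$, the field $\bfw=\bfu(x+y)-\bfu(x)$ is periodic, divergence-free and locally in $H^1$. Therefore
\[
\nabla_y\cdot\left(|\bfw|^2\bfw\right)=2\,\bfw\cdot(\bfw\cdot\nabla)\bfu(x+y).
\]
After an integration by parts in $y$, the left-hand side of the lemma is at most $\frac12N^3$, where
\[
N^3=\int|\nabla k|\,\|\delta_y\bfu\|_{L^3}^3\,dy<\infty .
\]

From $|\nabla k|(y)=4|y|(\varepsilon^2+|y|^2)^{-3}$ we get $|\nabla k|(y/2)\le32|\nabla k|(y)$. A change of variables then shows that $\int|\nabla k|\,\|\delta_{2y}\bfu\|_{L^3}^3\,dy\le4N^3$. Since $2\delta_y\bfu=\delta_{2y}\bfu-\delta_y\bfw$, Minkowski's inequality yields
\[
2N\le4^{1/3}N+\left(\int|\nabla k|\,\|\delta_y\bfw\|_{L^3}^3\,dy\right)^{1/3}.
\]
As $4^{1/3}<2$, it follows that $N^3\le C\int|\nabla k|\,\|\delta_y\bfw\|_{L^3}^3\,dy$.

Finally, use H\"older's inequality with exponents $\frac52,\frac{11}5,\frac{55}8$, the bound $\|\delta_y\bfw\|_{L^r}\le|y|\,\|\nabla\bfw\|_{L^r}$, and \eqref{SobKorn}:
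\[
\|\delta_y\bfw\|_{L^3}^3\le\|\delta_y\bfw\|^{4/5}\,\|\delta_y\bfw\|_{L^r}\,\|\delta_y\bfw\|_{L^{33/4}}^{6/5}
\le C|y|\,\|\bfw\|^{4/5}\,\|\D\bfw\|_{L^r}^r .
\]
The lemma follows because $|y|\,|\nabla k|\le4k$.
\end{proof}

\begin{thm}[\textbf{Gain of integrability}]\label{thm:reg}
Let $p\ge\frac{11}5$ and $\nu_0=1$. Every periodic weak solution of \eqref{Lady} satisfies
\[
\av{\|\D\bfu\|_{L^{33/10}}^r}\le C\left(G^2/\kappa\right)^{12/17}e^{CX}.
\]
\end{thm}

\begin{proof}
Here $\|\bff\|=G$ and $\nu_1=\kappa^{5p-10}$. We have $1+s^{5p-10}\ge s$ for $s\ge0$. With $s=\kappa(|Z|/2)^{1/5}$, inequality \eqref{mon} therefore implies
\begin{equation}\label{mon2}
2(\T(A)-\T(B)):Z\ge2|Z|^2+\kappa|Z|^r .
\end{equation}
Write $a(t)=\|\D\bfu(t)\|_{L^r}^r$ and $U=\av{\|\nabla\bfu\|}$.

\medskip\noindent\textbf{Step I. Energy.}
By \eqref{diff} with $\bfu_2=0$, together with \eqref{mon2} and \eqref{Poincare},
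\begin{equation}\label{energy2}
\ddt\|\bfu\|^2+\|\nabla\bfu\|^2+\kappa a\le2G\|\nabla\bfu\| .
\end{equation}
The right-hand side is at most $\frac12\|\nabla\bfu\|^2+2G^2$. Hence $\limsup_{t\to\infty}\|\bfu\|^2\le4G^2$, and
\begin{equation}\label{window}
\limsup_{t\to\infty}\int_{t-1}^t\left(\|\nabla\bfu\|^2+\kappa a\right)ds\le CG^2 .
\end{equation}
In particular $U$ is finite. Averaging \eqref{energy2} gives $\av{\|\nabla\bfu\|^2+\kappa a}\le2GU$. By the Jensen and Korn inequalities, $U^2\le2GU$ and $U^r\le C\av{a}\le CGU/\kappa$. Thus
\begin{equation}\label{means}
\kappa\av{a}\le2GU,\qquad U\le C\min\left\{G,\,(G/\kappa)^{5/6}\right\}.
\end{equation}

\medskip\noindent\textbf{Step II. Increments.}
With $\bfw=\delta_y\bfu$, define
\[
H(t)=\int k\,\|\bfw\|^2\,dy,\qquad E(t)=\int k\,\|\D\bfw\|_{L^r}^r\,dy .
\]
Since $k$ is integrable, $E\le 2^r\|k\|_{L^1}\,a$. Also $\left|\ddt\|\bfw\|^2\right|\le8\|\partial_t\bfu\|_{(W^{1,p}_\sigma)'}\|\bfu\|_{W^{1,p}_\sigma}$ for all $y$, so $H$ is locally absolutely continuous and may be differentiated under the integral. By scaling, $\int k\,|e^{i\xi\cdot y}-1|^2dy\le\int |y|^{-4}|e^{i\xi\cdot y}-1|^2dy=C|\xi|$. Plancherel's theorem then gives
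\begin{equation}\label{Planch}
H\le C\|\nabla\bfu\|^2,\qquad\int k\,(\delta_y\bff,\bfw)\,dy\le CG\|\nabla\bfu\| .
\end{equation}

The translate $\bfu(\cdot+y)$ is a weak solution with force $\bff(\cdot+y)$. Apply \eqref{diff} with $\bfu_1=\bfu(\cdot+y)$ and $\bfu_2=\bfu$, and integrate against $k\,dy$. By \eqref{mon2}, \eqref{Planch} and Lemma \ref{lem:flux},
\[
\ddt H+\kappa E\le C\int k\,\|\bfw\|^{4/5}\,\|\D\bfw\|_{L^r}^r\,dy+CG\|\nabla\bfu\| .
\]
Young's inequality gives $C\|\bfw\|^{4/5}\le\frac\kappa2+C'\kappa^{-3/2}\|\bfw\|^2$, and $\|\D\bfw\|_{L^r}^r\le2^ra$. Therefore
\begin{equation}\label{key}
\ddt H+\frac\kappa2E\le C\kappa^{-3/2}a\,H+CG\|\nabla\bfu\| .
\end{equation}

\medskip\noindent\textbf{Step III. Conclusion.}
Let $t\ge1$. Apply Gronwall's lemma to \eqref{key} on $[s,t]$, average over $s\in(t-1,t)$, and use \eqref{Planch}:
\[
H(t)\le B(t):=C\left(\int_{t-1}^t\left(\|\nabla\bfu\|^2+G^2\right)ds\right)\exp\left(C\kappa^{-3/2}\int_{t-1}^ta\,ds\right).
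\]
The function $B$ is continuous and independent of $\varepsilon$, and $\limsup_{t\to\infty}B\le CG^2e^{CX}$ by \eqref{window}. Now integrate \eqref{key} over $(1,t)$ and let $\varepsilon\downarrow0$. Monotone convergence and \eqref{FracSob}, applied to $\varphi=\D\bfu$, give
\[
\kappa\int_1^t\|\D\bfu\|_{L^{33/10}}^r\,ds\le CB(1)+C\int_1^t\left(\kappa^{-3/2}aB+G\|\nabla\bfu\|\right)ds .
\]
Dividing by $\kappa t$ and using \eqref{means}, we obtain
\[
\av{\|\D\bfu\|_{L^{33/10}}^r}\le C\left(Xe^{CX}+1\right)\frac{GU}\kappa .
\]
The geometric mean of the two bounds for $U$ in \eqref{means}, with weights $\frac{49}{85}$ and $\frac{36}{85}$, gives
\[
\frac{GU}\kappa\le C\,G^{164/85}\kappa^{-115/85}=C\left(G^2/\kappa\right)^{12/17}X^{22/85}.
\]
The powers of $X$ are absorbed into the exponential.
\end{proof}

\begin{thm}\label{thm:periodic}
Let $p\ge\frac{11}5$, and let $\bfu,\bfv$ be any periodic weak solutions of \eqref{Lady} and \eqref{Lady-DA}. There is an absolute constant $\overline C$ such that, if $\mu>0$,
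\begin{equation}\label{threshold}
\mu\ge\overline C\,\nu_0\left(G^2/\kappa\right)^{10/17}e^{\overline CX}\qquad\text{and}\qquad\mu c_0^2h^2\le\nu_0,
\end{equation}
then $\|\bfu(t)-\bfv(t)\|\to0$ at the exponential rate \eqref{sync}.
\end{thm}

\begin{proof}
Replace $\bfu(x,t)$ by $\nu_0^{-1}\bfu(x,t/\nu_0)$, and likewise $\bfv$. This turns $(\nu_0,\nu_1,\bff,\mu)$ into $(1,\nu_1\nu_0^{p-3},\bff/\nu_0^2,\mu/\nu_0)$ and preserves $G$ and $\kappa$, so we may assume $\nu_0=1$. For $q=\frac{33}{10}$ we have $\frac{2q}{2q-3}=\frac56r$. By Jensen's inequality and Theorem \ref{thm:reg},
\[
\av{\Lambda_q(\bfu)}\le c_q\av{\|\D\bfu\|_{L^{33/10}}^r}^{5/6}\le C\left(G^2/\kappa\right)^{10/17}e^{CX}.
\]
Take $\overline C=2C$ and apply Proposition \ref{prop:crit}.
\end{proof}

\begin{remark}[Comparison of thresholds]
For $p=\frac{11}5$, the first condition in \eqref{threshold} reads
\[
\mu\ge\overline C\,\nu_0^{5/17}\left(\nu_0^2G^2/\nu_1\right)^{10/17}\exp\left(\overline C\,\nu_0^2G^2\nu_1^{-5/2}\right).
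\]
In the notation of \cite[Theorem 5.3]{CGJP}, and up to constant factors, $K_1=\nu_1$, $K_2R_2=\nu_0^2G^2\nu_1^{-5/2}$, $K_3R_2=\nu_0^2G^2$ and $R_3=\nu_0^2G^2e^{K_2R_2}$. So this is the threshold of that theorem, apart from the values of the absolute constants, which neither paper evaluates. We have stated \eqref{Ih} and the condition on $h$ in the form in which the proofs in \cite{CGJP} use them. (Their Theorem 5.3 is printed with $c_0$ in place of $c_0^2$.)
\end{remark}

\begin{remark}[Uniqueness]
Theorem \ref{thm:periodic} assumes uniqueness neither of $\bfu$ nor of $\bfv$. If two reference solutions have the same observations for all large $t$, then each eventually solves \eqref{Lady-DA} for the other, so under \eqref{threshold} they approach each other exponentially. If $\bfu(0)\in H^{1/2}$, then $H(0)$ is bounded uniformly in $\varepsilon$, and \eqref{key} can be integrated from $t=0$. Hence $\Lambda_{33/10}(\bfu)\in L^1(0,T)$, and \eqref{stab} shows that $\bfu$ is the only weak solution with this datum.
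\end{remark}

\end{document}
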